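\documentclass[10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness and Stability of Optical Solitons]{Uniqueness and Orbital Stability of Optical Solitons in 2d at Every Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger--Poisson system with saturation that describes a light beam in a nematic liquid crystal. For all values of the physical parameters, we prove that it has exactly one positive stationary wave, up to translations, for each frequency $\sigma\in(0,1)$. The wave is nondegenerate, and its charge increases with positive derivative from an explicit threshold $a_0$ to infinity. For every charge $a>a_0$ the ground state is unique up to symmetries and orbitally stable, with a bound linear in the size of the perturbation. Moroni had obtained stability of a set of ground states with a common frequency, for almost every $a>a_0$. The proof rests on the joint convexity of the energy in the height functions of the light intensity and of the induced potential.
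\end{abstract}

\maketitle

\section*{Introduction}

A laser beam crossing a nematic liquid crystal rotates the molecules of the medium and raises the refractive index along its own path. The resulting lens can compensate diffraction, and the beam then travels with a fixed profile. The rotation spreads outside the illuminated region, and it saturates at high intensity. Both effects are believed to account for the robustness of these optical solitons in experiments; see \cite{as1}, \cite{as2} for surveys.

\medskip
We study uniqueness and stability of the solitons of the system
\begin{align}
& i\partial_z u+\tfrac12\Delta u+u\sin(2\theta)=0, \label{ev1}\\
& -\lambda\Delta\theta+q\sin(2\theta)=2|u|^2\cos(2\theta). \label{ev2}
\end{align}
Here $z\in\R$ is the propagation variable and $\Delta$ acts on $x\in\R^2$. The unknowns are the complex envelope $u$ of the beam and the real angle $\theta$ of the molecules, and $q,\lambda>0$ are constants. The flow conserves the charge $\|u\|_{L^2}^2$ and the energy
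\[
E(u,\theta):=\frac14\int_{\R^2}|\nabla u|^2+\lambda|\nabla\theta|^2-2|u|^2\sin(2\theta)+q(1-\cos(2\theta))\,dx,
\]
which is defined on the real Hilbert space $X:=H^1(\R^2;\mathbb C)\times H^1(\R^2;\R)$. A \emph{ground state} is a minimizer of $E$ over
\[
S_a:=\{(u,\theta)\in X\ |\ \|u\|_{L^2}^2=a\},\qquad a>0 .
\]
A ground state $(v,\phi)$ gives a stationary wave $(e^{i\sigma z}v,\phi)$, since for some $\sigma\in\R$
\begin{align}
&-\Delta v+2\sigma v-2v\sin(2\phi)=0, \label{st1}\\
&-\lambda\Delta\phi+q\sin(2\phi)-2|v|^2\cos(2\phi)=0. \label{st2}
\end{align}
Equivalently, $(v,\phi)$ is a critical point of the action $S:=E+\frac\sigma2\|u\|_{L^2}^2$.

\medskip
Borgna, Panayotaros, Rial and S\'anchez de la Vega \cite{Arg} proved that the Cauchy problem is globally well posed, and that ground states exist when $a$ exceeds a threshold $a_0$. Their stability was studied by Moroni \cite{Mor} along the two classical routes. By the compactness method of Cazenave and Lions \cite{CL}, used in \cite{PM} for a simpler model, he showed that the set of all ground states over $S_a$ is stable for every $a>a_0$. His main result \cite[Theorem 0.3]{Mor} follows the spectral method of \cite{W2}, \cite{GSS}. It gives, for \emph{almost every} $a>a_0$, stability up to symmetries of the \emph{set} $\mathcal M^\sigma$ of radial solutions that have the same frequency and action as a ground state.

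As explained in \cite{Mor}, these two limitations reflect two missing facts. Uniqueness for \eqref{st1}--\eqref{st2} is left open there, and so is the slope condition $\frac{d}{d\sigma}\|v_\sigma\|_{L^2}^2>0$. We prove both, for all $q$ and $\lambda$.

\begin{definition}
The \emph{orbit} of $(v,\phi)\in X$ is
\[
\cO(v,\phi):=\big\{(e^{i\alpha}v(\cdot-y),\phi(\cdot-y))\ |\ \alpha\in\R,\ y\in\R^2\big\}.
\]
A solution $(v,\phi)\in X$ of \eqref{st1}--\eqref{st2} is \emph{positive} if $v\ge0$, $v\not\equiv0$ and $0\le\phi\le\pi/4$.
\end{definition}

The interval $[0,\pi/4]$ is the range of angles in which the Cauchy problem is posed. Let $R$ be the positive radial $H^1$ solution of $-\Delta R+R=R^3$ in $\R^2$, which is unique by \cite{K}. Our main result is the following.

\begin{theorem}\label{main}
Let $q,\lambda>0$ and $a_0:=\frac q4\|R\|_{L^2}^2$. A ground state over $S_a$ exists if and only if $a>a_0$. For every $a>a_0$ the ground states over $S_a$ form a single orbit $\cO(v,\phi)$. There is $C=C(a,q,\lambda)$ such that, for every $u_0\in H^1(\R^2)$, the solution of \eqref{ev1}--\eqref{ev2} with initial datum $u_0$ satisfies
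\begin{equation}\label{lip}
\sup_{z\in\R}\ \inf_{\alpha\in\R,\,y\in\R^2}\big\|(u,\theta)(z)-(e^{i\alpha}v(\cdot-y),\phi(\cdot-y))\big\|_{H^1\times H^1}\le C\|u_0-v\|_{H^1}.
\end{equation}
\end{theorem}

The linear rate in \eqref{lip} is optimal, as the data $u_0=(1+\eps)v$ show.

\medskip
In \cite[Theorem 0.5]{Mor} a stationary wave is constructed for each $\sigma\in(0,1)$ on a Nehari manifold, and its stability is not addressed. Our second result classifies all positive solutions. It shows in particular that those waves are ground states.

\begin{theorem}\label{class}
Let $q,\lambda>0$. For $\sigma\notin(0,1)$ the system \eqref{st1}--\eqref{st2} has no positive solution. For every $\sigma\in(0,1)$ it has exactly one up to translations, and this solution $(v_\sigma,\phi_\sigma)$ can be taken radial and strictly decreasing. Moreover:
\begin{enumerate}
\item The map $\sigma\mapsto(v_\sigma,\phi_\sigma)\in H^2\times H^2$ is real analytic, and $N(\sigma):=\|v_\sigma\|_{L^2}^2$ satisfies
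\[
N'(\sigma)>0\ \text{ for all }\sigma\in(0,1),\qquad \lim_{\sigma\to0}N(\sigma)=a_0,\qquad \lim_{\sigma\to1}N(\sigma)=\infty .
\]
\item $(v_\sigma,\phi_\sigma)$ is a ground state over $S_{N(\sigma)}$, and so it satisfies \eqref{lip}.
\item $S''(v_\sigma,\phi_\sigma)$ has Morse index one. Its kernel is spanned by $(iv_\sigma,0)$ and $(\partial_lv_\sigma,\partial_l\phi_\sigma)$, $l=1,2$.
\end{enumerate}
\end{theorem}

The closest uniqueness results concern the small angle approximation, in which \eqref{st2} is linear in $\phi$. For that quadratic system, Chen and Wang \cite{CW} recently proved uniqueness and nondegeneracy at fixed frequency in dimensions one to five. See also \cite{YH} for the three dimensional problem at fixed charge. The proof in \cite{CW} uses the Green kernel of the linear equation and complete monotonicity of the profiles. These tools are not at hand for the trigonometric nonlinearity of \eqref{st2}.

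\medskip
The main difficulty is the sign of $S''$ on radial perturbations that preserve the charge. We obtain it from a change of unknowns that makes the energy convex. A radially decreasing density is determined by its \emph{height function}, which assigns to $m$ the level above which the density has mass $m$. Linear interpolation of height functions was introduced by Delgadino, Yan and Yao \cite{DYY}, who used it to prove uniqueness for aggregation-diffusion equations. Jiang, Zeng and Zhou \cite{JZZ} recently proved convexity of a fractional kinetic energy on the line along this interpolation, in their work on uniqueness and nondegeneracy for scalar Schr\"odinger equations.

We apply the interpolation to two densities at once: the intensity $|u|^2$ and the potential $\sin(2\theta)$. In the plane, each of the four terms of $E$ is then convex, including the focusing term (Lemma \ref{convex}). Explicit compactly supported variations turn this convexity into coercivity of $S''$ at \emph{every} positive solution. Each positive solution is therefore a strict local minimizer at fixed charge, modulo symmetries. Convexity then rules out two such points with the same charge.

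\medskip
Finally, we find the rate at which the charge diverges. Like $a_0$, it does not depend on $\lambda$.

\begin{proposition}\label{rate}
Let $j_0$ be the first positive zero of the Bessel function of order zero. Then $(1-\sigma)^2N(\sigma)\to\frac{\pi}{4}\,q\,j_0^2$ as $\sigma\to1$.
\end{proposition}

Section \ref{pre} contains the results we quote, the value of the threshold and the symmetry of positive solutions. Theorem \ref{main} is proved in Section \ref{secstab}, Theorem \ref{class} in Section \ref{secuni}, and Proposition \ref{rate} in Section \ref{secrate}.

\section{Preliminaries}\label{pre}

We first remove the inessential constants. Set
\[
u(z,x)=\sqrt{\lambda/2}\;\tilde u(z,\sqrt2x),\qquad \theta(z,x)=\tfrac12\tilde\theta(z,\sqrt2x),\qquad \mu:=q/\lambda .
\]
Then $\|u\|_{L^2}^2=\frac\lambda4\|\tilde u\|_{L^2}^2$, and the frequency is unchanged. \emph{From now on we use the new variables and drop the tildes.} The stationary system becomes
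\begin{align}
-\Delta v+\sigma v&=v\sin\phi, \label{eqv}\\
-\Delta\phi+\mu\sin\phi&=|v|^2\cos\phi. \label{eqphi}
\end{align}
After division by $\lambda/8$, the energy and the action are
\[
E(u,\theta)=\int|\nabla u|^2+\tfrac12|\nabla\theta|^2+\mu(1-\cos\theta)-|u|^2\sin\theta,\qquad S=E+\sigma\|u\|_2^2 .
\]
Here $\|\cdot\|_p$ is the $L^p(\R^2)$ norm. Both functionals are smooth on $X$. The range of angles is now $[0,\pi/2]$, and $a_0=\mu\|R\|_2^2$. We put $J_a:=\inf_{S_a}E$.

We use the following results of \cite[Sections 4 and 5]{Arg}; see also \cite[Theorems 1.1 and 1.4]{Mor}.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item If $J_a<0$, then $J_a$ is attained.
\item For every $u_0\in H^1$ the evolution problem has a unique solution $(u,\theta)\in C(\R;H^1)\times L^\infty(\R;H^2)$ with $u(0)=u_0$, $0\le\theta\le\pi/2$ and $\nabla u\in L^4_{loc}(\R;L^4)$. The energy and the charge are constant in $z$.
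\end{enumerate}
\end{theorem}

We also need the sharp Gagliardo--Nirenberg inequality and the identities for $R$ from \cite{W0}:
\begin{equation}\label{GN}
\|u\|_4^4\le\frac{2}{\|R\|_2^2}\|u\|_2^2\|\nabla u\|_2^2,\qquad \|\nabla R\|_2^2=\|R\|_2^2=\tfrac12\|R\|_4^4 .
\end{equation}
A solution in $X$ of \eqref{eqv}--\eqref{eqphi} has $\Delta v,\Delta\phi\in L^2$. Since $H^k$ is an algebra for $k\ge2$, it belongs to $H^k\times H^k$ for all $k$. In particular it is smooth and vanishes at infinity.

\begin{lemma}\label{ident}
Let $(v,\phi)\in X$ solve \eqref{eqv}--\eqref{eqphi} for some $\sigma\in\R$, with $v\not\equiv0$ and $0\le\phi\le\pi/2$. Put $a:=\|v\|_2^2$, $T:=\|\nabla v\|_2^2$ and $I:=\int|v|^2\sin\phi$. Then $0<\phi<\pi/2$, $\phi\in L^1$, and
\begin{equation}\label{id}
T=I-\sigma a=\mu\int(1-\cos\phi),\qquad \tfrac12\|\nabla\phi\|_2^2+T\le\tfrac12I\le T\sqrt{a/a_0}.
\end{equation}
In particular $a>a_0$ and $0<\sigma<1$.
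\end{lemma}

\begin{proof}
A point where $\phi=\pi/2$ would be a maximum point with $\Delta\phi=\mu>0$. Hence $\phi<\pi/2$. From $\frac2\pi\phi\le\sin\phi\le\phi$ we get
\[
(-\Delta+\mu)\phi\ge|v|^2\cos\phi,\qquad \big(-\Delta+\tfrac{2\mu}\pi\big)\phi\le|v|^2 .
\]
The Green functions of these operators are positive and integrable, so $\phi>0$ and $\phi\in L^1$.

Testing \eqref{eqv} with $\bar v$ gives $T+\sigma a=I$. Next let $\chi$ be a cutoff equal to $1$ near the origin. Test \eqref{eqv} with $2\chi(x/L)\,x\cdot\nabla\bar v$ and \eqref{eqphi} with $\chi(x/L)\,x\cdot\nabla\phi$. Adding the real parts and letting $L\to\infty$, we get the Pohozaev identity $\sigma a-I+\mu\int(1-\cos\phi)=0$. This proves the equalities in \eqref{id}.

Now test \eqref{eqphi} with $\tan(\phi/2)$. The first inequality in \eqref{id} follows from
\[
\nabla\phi\cdot\nabla\tan\tfrac\phi2\ge\tfrac12|\nabla\phi|^2,\qquad \sin\phi\tan\tfrac\phi2=1-\cos\phi,\qquad \cos\phi\tan\tfrac\phi2\le\tfrac12\sin\phi .
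\]
For the second one, \eqref{GN} and $\sin^2\phi\le2(1-\cos\phi)$ give
\[
I^2\le\|v\|_4^4\,\|\sin\phi\|_2^2\le\frac{2\mu aT}{a_0}\cdot\frac{2T}\mu .
\]
Since $\nabla\phi\not\equiv0$, we conclude that $a>a_0$. Finally $0<T\le I-T=\sigma a<I<a$.
\end{proof}

Symmetry follows from the method of moving planes for cooperative systems; see \cite{GNN}, \cite{BS}. We include the proof because we also need the behaviour at the origin. For a positive solution we write $\kappa:=\cos(\max\phi)$, which is positive by Lemma \ref{ident}.

\begin{lemma}\label{sym}
Let $(v,\phi)$ be a positive solution. Then $v>0$. After a translation, $v$ and $\phi$ are functions of $r=|x|$, with $v_r,\phi_r<0$ for $r>0$ and $v_{rr}(0),\phi_{rr}(0)<0$.
\end{lemma}

\begin{proof}
The strong maximum principle gives $v>0$. For $\tau\in\R$ let $H_\tau:=\{x_1>\tau\}$ and $f^\tau(x):=f(2\tau-x_1,x_2)$. In $H_\tau$ the functions $V:=v-v^\tau$ and $\Phi:=\phi-\phi^\tau$ solve
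\begin{equation}\label{refl}
\begin{aligned}
(-\Delta+\sigma)V&=V\sin\phi+c_1v^\tau\Phi,\\
(-\Delta+\mu c_1+c_2v^2)\Phi&=(v+v^\tau)\cos(\phi^\tau)\,V .
\end{aligned}
\end{equation}
Here $c_1\in[\kappa,1]$ and $c_2\in[0,1]$ are the difference quotients of $\sin$ and $-\cos$ between $\phi^\tau$ and $\phi$. Test the two equations with $V^+$ and $\Phi^+$. On $\Omega_\tau:=\{x\in H_\tau\ |\ V>0\}$ we have $v^\tau<v$. Hence $Y:=\|V^+\|_{H^1(H_\tau)}^2+\|\Phi^+\|_{H^1(H_\tau)}^2$ satisfies
\[
\min\{\sigma,\mu\kappa\}\,Y\le\int_{\Omega_\tau}\phi\,(V^+)^2+3vV^+\Phi^+\le C\|v+\phi\|_{L^2(\Omega_\tau)}Y .
\]
So there is $\delta>0$, independent of $\tau$, such that $\|v+\phi\|_{L^2(\Omega_\tau)}<\delta$ implies
\begin{equation}\label{P}
V\le0\quad\text{and}\quad\Phi\le0\qquad\text{in }H_\tau .
\end{equation}
Thus \eqref{P} holds for large $\tau$. It fails for $\tau$ near $-\infty$, since $v$ is positive and vanishes at infinity. Let $[\tau_0,\infty)$ be the largest half-line on which it holds.

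At $\tau=\tau_0$, by \eqref{refl} and the strong maximum principle, either $V\equiv\Phi\equiv0$ or $V<0$ in $H_{\tau_0}$. In the second case the indicator function of $\Omega_\tau$ tends to $0$ almost everywhere as $\tau\uparrow\tau_0$. Then \eqref{P} holds for all $\tau$ slightly below $\tau_0$, a contradiction. So $v$ and $\phi$ are symmetric about the line $\{x_1=\tau_0\}$, and $\partial_1v,\partial_1\phi\le0$ in $H_{\tau_0}$. In this half-plane
\begin{equation}\label{diffeq}
\begin{aligned}
(-\Delta+\sigma)\partial_1v&=\sin\phi\,\partial_1v+v\cos\phi\,\partial_1\phi\le0,\\
(-\Delta+\mu\cos\phi+v^2\sin\phi)\partial_1\phi&=2v\cos\phi\,\partial_1v\le0 .
\end{aligned}
\end{equation}
Neither derivative vanishes identically. The strong maximum principle and the Hopf lemma give $\partial_1v,\partial_1\phi<0$ in $H_{\tau_0}$, and $\partial_1^2v,\partial_1^2\phi<0$ on its boundary.

The same argument applies in every direction. By strict monotonicity, all the lines of symmetry pass through a given maximum point of $v$. The claim follows.
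\end{proof}

\begin{lemma}\label{ground}
$J_a$ is attained if and only if $a>a_0$. Every ground state has the form $(e^{i\alpha}v,\phi)$, where $\alpha\in\R$ and $(v,\phi)$ is a positive solution.
\end{lemma}

\begin{proof}
Let $u_\eps(x):=\sqrt{\mu a/a_0}\,\eps R(\eps x)$, so that $\|u_\eps\|_2^2=a$. By \eqref{GN},
\[
E(u_\eps,u_\eps^2/\mu)=\|\nabla u_\eps\|_2^2-\frac1{2\mu}\|u_\eps\|_4^4+O(\eps^4)=\eps^2a\Big(1-\frac a{a_0}\Big)+O(\eps^4).
\]
For $a>a_0$ we get $J_a<0$, and Theorem \ref{quoted} gives a ground state.

Conversely, let $(u,\theta)$ be a ground state. Put $v:=|u|$ and $\phi:=\dist(\theta,\pi\mathbb Z)\in[0,\pi/2]$. Then $|\nabla\phi|=|\nabla\theta|$ a.e., $\sin\phi=|\sin\theta|$ and $\cos\phi=|\cos\theta|$. No term of the energy increases when $(u,\theta)$ is replaced by $(v,\phi)$. So each term is unchanged, and $(v,\phi)$ is a ground state, hence a positive solution. The previous Lemmas give $a>a_0$, $v>0$ and $0<\phi<\pi/2$.

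The continuous function $\theta$ therefore omits $\frac\pi2\mathbb Z$, and it vanishes at infinity. Thus $\theta\equiv\phi$ or $\theta\equiv-\phi$, and the term $\int|u|^2\sin\theta$ excludes the second case. Finally $|\nabla u|^2=|\nabla v|^2+v^2|\nabla(u/v)|^2$ shows that $u/v$ is constant.
\end{proof}

The last Lemma controls the angle in terms of the beam. It is a variant of \cite[Lemma 1.6]{Mor}.

\begin{lemma}\label{angle}
Let $(v,\phi)$ be a positive solution. There is $C$ such that every $(u,\theta)\in X$ with $0\le\theta\le\pi/2$ and $-\Delta\theta+\mu\sin\theta=|u|^2\cos\theta$ satisfies
\[
\|\theta\|_{H^1}\le C\|u\|_2,\qquad \|\theta-\phi\|_{H^1}\le C\big\||u|^2-v^2\big\|_2 .
\]
\end{lemma}

\begin{proof}
For the first bound, test the equation with $\theta$ and use $\theta\sin\theta\ge\frac2\pi\theta^2$ and $\theta\cos\theta\le1$. For the second, test
\[
-\Delta(\theta-\phi)+\mu(\sin\theta-\sin\phi)+|u|^2(\cos\phi-\cos\theta)=(|u|^2-v^2)\cos\phi
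\]
with $\theta-\phi$. The third term gives a nonnegative contribution. By concavity of the cosine on $[0,\pi/2]$,
\[
(\sin\theta-\sin\phi)(\theta-\phi)\ge\tfrac12(\cos\theta+\cos\phi)(\theta-\phi)^2\ge\tfrac\kappa2(\theta-\phi)^2 .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Stability of ground states}\label{secstab}

\subsection{Orbital Stability}

Let $U=(v,\phi)$ be a radial positive solution, with frequency $\sigma$ and charge $a$. We do not assume that it is a ground state. For $W=(\eta_1+i\eta_2,\zeta)\in X$, with $\eta_1,\eta_2$ real, we have
\begin{equation}\label{hess}
\tfrac12\langle S''(U)W,W\rangle=\cQ(\eta_1,\zeta)+\langle L_1\eta_2,\eta_2\rangle .
\end{equation}
Here $\cQ$ is the quadratic form of the operator
\[
\cL:=\begin{pmatrix}L_1&-v\cos\phi\\-v\cos\phi&\frac12L_2\end{pmatrix},\qquad
\begin{aligned}L_1&:=-\Delta+\sigma-\sin\phi,\\ L_2&:=-\Delta+\mu\cos\phi+v^2\sin\phi .\end{aligned}
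\]
We set
\[
\ell(W):=\int v\eta_1,\qquad Z:=\operatorname{span}_\R\{(iv,0),\,\partial_1U,\,\partial_2U\}.
\]
The invariances of $S$ give $Z\subset\ker S''(U)$. The central estimate of the paper is the following.

\begin{proposition}\label{coerc}
There are $K,c>0$ such that, for every $W$ orthogonal to $Z$ in $X$,
\[
\langle S''(U)W,W\rangle+K\ell(W)^2\ge c\|W\|_X^2 .
\]
\end{proposition}

We postpone its proof and first deduce stability, following the scheme of \cite{W2}, \cite{GSS}. Define
\[
\Lambda(u,\theta):=S(u,\theta)-S(U)+K\big(\|u\|_2^2-a\big)^2,\qquad d(u,\theta):=\dist_X\big((u,\theta),\cO(U)\big).
\]

\begin{proposition}\label{lyap}
There are $\delta,c,C>0$ such that $c\,d^2\le\Lambda\le C\,d^2$ on the set $\{d\le\delta\}$. In particular $E-E(U)\ge c\,d^2$ on $S_a\cap\{d\le\delta\}$.
\end{proposition}

\begin{proof}
Translates of $U$ tend weakly to $0$ at infinity, so the distance $d(u,\theta)$ is attained whenever it is smaller than $\|U\|_X$. By invariance we may assume that it is attained at $U$. Then $W:=(u,\theta)-U$ is orthogonal to $Z$. We have $\Lambda(U)=0$, $\Lambda'(U)=0$ and
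\[
\langle\Lambda''(U)W,W\rangle=\langle S''(U)W,W\rangle+8K\ell(W)^2 .
\]
Taylor's formula and Proposition \ref{coerc} give both bounds.
\end{proof}

\begin{proposition}\label{stab}
Every radial positive solution $U=(v,\phi)$ satisfies \eqref{lip}, with a constant depending on $U$.
\end{proposition}

\begin{proof}
Put $\eps:=\|u_0-v\|_{H^1}$, $d(z):=d(u(z),\theta(z))$ and
\[
d_1(z):=\inf_{\alpha,y}\|u(z)-e^{i\alpha}v(\cdot-y)\|_{H^1}.
\]
The function $d_1$ is continuous and $d_1(0)\le\eps$. Lemma \ref{angle}, applied to the translates of $U$, and the embedding $H^1\subset L^4$ give $d_1\le d\le Cd_1(1+d_1)$. Fix $\delta_1\in(0,1)$ such that $d_1\le\delta_1$ implies $d\le\delta$.

The functional $\Lambda$ is conserved by the flow. By Proposition \ref{lyap} there is $C_1\ge1$ such that, for $\eps\le\delta_1$,
\[
d_1(z)\le\delta_1\quad\Longrightarrow\quad d_1(z)\le d(z)\le C_1\eps .
\]
If $\eps\le\eps_0:=\delta_1/(2C_1)$, then by continuity $d_1$ never reaches $\delta_1$. This gives \eqref{lip} for such data.

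Now let $\eps>\eps_0$. Then $\|u_0\|_{H^1}+\|U\|_X\le C\eps$. Lemma \ref{angle} and the conservation laws give
\[
\|\theta(z)\|_{H^1}\le C\|u_0\|_2,\qquad \|\nabla u(z)\|_2^2\le E(u_0,\theta(0))+\|u_0\|_2^2\le C\|u_0\|_{H^1}^2 .
\]
Hence $d(z)\le\|(u,\theta)(z)\|_X+\|U\|_X\le C\eps$.
\end{proof}

\subsection{Convexity of the Energy}

We write radial functions in terms of the area variable $t=\pi|x|^2$. Then $\int_{\R^2}f\,dx=\int_0^\infty f\,dt$ and $|\nabla f|^2=4\pi t\,f'(t)^2$.

\begin{definition}
A \emph{profile} is a continuous integrable function $f:[0,\infty)\to(0,\infty)$ which, outside a finite set, is $C^1$ with $f'<0$. Its \emph{mass} is $M_f:=\int_0^\infty f$. We put
\[
m_f(t):=\int_0^t\big(f(\tau)-f(t)\big)\,d\tau=\int_0^t\tau|f'(\tau)|\,d\tau .
\]
This is an increasing homeomorphism of $[0,\infty)$ onto $[0,M_f)$. The \emph{height function} $h_f$ is defined by $h_f(m_f(t))=f(t)$ on $[0,M_f)$, and by $h_f=0$ on $[M_f,\infty)$.
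\end{definition}

This is the height function of \cite{DYY}, except that we count the mass from the top and extend by zero. We do so because the mass of $\sin\theta$ is not prescribed. At $m=m_f(t)$, outside a finite set, we have
\begin{equation}\label{dict}
dm=t|f'(t)|\,dt,\qquad h_f'(m)=-\frac1t,\qquad h_f''(m)=\frac1{t^3|f'(t)|}.
\end{equation}

\begin{lemma}\label{height}
The map $f\mapsto h_f$ is a bijection from the profiles of mass $M$ onto the functions $h\in C[0,\infty)\cap C^1(0,\infty)$ with the following properties: $h=0$ on $[M,\infty)$; $h'(0^+)=-\infty$; and on $(0,M)$, outside a finite set, $h$ is $C^2$ with $h''>0$.

Consequently, for any profiles $f_0,f_1$ and $\eps\in(0,1)$, the function $(1-\eps)h_{f_0}+\eps h_{f_1}$ is the height function of a profile $f_\eps$ of mass $\max\{M_{f_0},M_{f_1}\}$. Moreover $f_\eps\to f_0$ pointwise as $\eps\to0$.
\end{lemma}

\begin{proof}
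The function $-1/m_f^{-1}(m)$ is continuous on $(0,M)$. It tends to $-\infty$ at $0$ and to $0$ at $M$. So $h_f$ has the stated properties by \eqref{dict}.

Conversely, let $h$ have these properties. Then $h'$ increases strictly from $-\infty$ to $0$ on $(0,M)$. Hence $t(m):=-1/h'(m)$ is a homeomorphism of $[0,M)$ onto $[0,\infty)$. By \eqref{dict}, the only candidate is the function defined by $f(t(m))=h(m)$. It is positive, continuous and tends to $0$. Outside a finite set, $f'(t(m))=h'(m)^3/h''(m)<0$. Moreover
\[
m_f(t(m))=\int_0^mt(n)|h'(n)|\,dn=m .
\]
Letting $m\to M$ gives $\int f=M$ by monotone convergence. So $f$ is a profile and $h_f=h$.

The function $h_\eps:=(1-\eps)h_{f_0}+\eps h_{f_1}$ has the listed properties with $M=\max\{M_{f_0},M_{f_1}\}$. Fix $t>0$. Then $f_\eps(t)=h_\eps(m_\eps)$, where $h_\eps'(m_\eps)=-1/t$. The nondecreasing functions $h_\eps'$ converge pointwise to $h_{f_0}'$, which is strictly increasing near $m_{f_0}(t)$. Thus $m_\eps\to m_{f_0}(t)$. Since $h_\eps\to h_{f_0}$ uniformly, $f_\eps(t)\to f_0(t)$. Also $f_\eps(0)=h_\eps(0)\to f_0(0)$.
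\end{proof}

Let $\mathcal C$ be the set of radial pairs $(u,\theta)\in X$ such that $u>0$, $0<\theta<\pi/2$, and
\[
\rho:=u^2,\qquad s:=\sin\theta
\]
are profiles. By Lemmas \ref{ident} and \ref{sym}, $\mathcal C$ contains every radial positive solution. We use $(h,k):=(h_\rho,h_s)$ as coordinates on $\mathcal C$. We split the energy as $E=D_1+D_2+P-I$, where
\[
D_1:=\int|\nabla u|^2,\quad D_2:=\frac12\int|\nabla\theta|^2,\quad P:=\mu\int(1-\cos\theta),\quad I:=\int u^2\sin\theta .
\]

\begin{lemma}\label{convex}
In the coordinates $(h,k)$ the set $\mathcal C$ is convex, and each of $D_1$, $D_2$, $P$, $-I$ is a convex function on it. Moreover
\begin{equation}\label{Pform}
P=\mu\int_0^\infty g(k(m))\,dm,\qquad g(k):=\frac k{\sqrt{1-k^2}} .
\end{equation}
\end{lemma}

\begin{proof}
For $y,b,c\ge0$ define
\[
\Gamma(y,b,c):=\sup_{\alpha,\beta>0}\big(3\alpha\beta\,y-\alpha^3b-\beta^3c\big).
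\]
This function is convex, and nonincreasing in $b$. It vanishes when $y=0$. For $y,b,c>0$ it equals $y^3/(bc)$, by the inequality of arithmetic and geometric means applied to $y^3/(bc)$, $\alpha^3b$ and $\beta^3c$.

Let $\rho,s$ be any profiles with $s(0)<1$, and let $u=\sqrt\rho$, $\theta=\arcsin s$. By \eqref{dict} we have $|\rho'|=|h'|^3/h''$ and $|s'|=|k'|^3/k''$. Therefore
\begin{align*}
D_1&=\pi\int_0^\infty\frac{|\rho'|}{\rho}\;t|\rho'|\,dt=\pi\int_0^\infty\Gamma(-h',h,h'')\,dm,\\
D_2&=2\pi\int_0^\infty\frac{|s'|}{1-s^2}\;t|s'|\,dt=2\pi\int_0^\infty\Gamma(-k',1-k^2,k'')\,dm .
\end{align*}
The integrands on the right vanish beyond the respective masses. The first integral is convex in $h$. The second is convex in $k$, because $1-k^2$ is concave and $\Gamma$ is convex and nonincreasing in its second argument.

For $P$ we argue as in \cite[Section 2]{DYY}. The derivative of $1-\sqrt{1-s^2}$ with respect to $s$ is $g(s)$. By Fubini's theorem,
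\[
P=\mu\int_0^\infty\!\!\int_t^\infty g(s(\tau))|s'(\tau)|\,d\tau\,dt=\mu\int_0^\infty g(s(\tau))\,\tau|s'(\tau)|\,d\tau .
\]
This is \eqref{Pform}. It is convex in $k$, since $g''(k)=3k(1-k^2)^{-5/2}\ge3k\ge0$.

Finally, write $\rho(t)=\int_t^\infty|\rho'|$ and $s(t)=\int_t^\infty|s'|$. Since $\min\{t_1,t_2\}=t_1t_2\min\{1/t_1,1/t_2\}$, we obtain
\begin{align*}
I&=\int_0^\infty\!\!\int_0^\infty\min\{t_1,t_2\}\,|\rho'(t_1)|\,|s'(t_2)|\,dt_1\,dt_2\\
&=\int_0^\infty\!\!\int_0^\infty\min\{-h'(m),-k'(n)\}\,dm\,dn .
\end{align*}
A minimum of two linear functions is concave, so $I$ is jointly concave in $(h,k)$.

It remains to see that $\mathcal C$ is convex. By Lemma \ref{height}, a convex combination of the coordinates of two points of $\mathcal C$ comes from profiles $\rho,s$ with $s(0)<1$. The functions $\sqrt\rho$ and $\arcsin s$ are continuous and square integrable on $\R^2$. They are $C^1$ outside the origin and finitely many circles. Their Dirichlet integrals are finite by the convexity just proved. Hence they belong to $H^1$.
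\end{proof}

\subsection{Coercivity}

We return to the radial positive solution $U=(v,\phi)$. Imaginary and nonradial perturbations are treated by the usual ground state substitution, as in \cite{W1} and \cite[Section 2]{Mor}.

\begin{lemma}\label{easy}
\begin{enumerate}
\item For real $\eta\in H^1$ we have $\langle L_1\eta,\eta\rangle\ge0$, with equality only if $\eta\in\R v$.
\item If the real functions $\eta,\zeta\in H^1$ have zero radial part, then $\cQ(\eta,\zeta)\ge0$, with equality only if $(\eta,\zeta)\in\operatorname{span}\{\partial_1U,\partial_2U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_1v=0$ and $v>0$, we have $\langle L_1\eta,\eta\rangle=\int v^2|\nabla(\eta/v)|^2$ for $\eta\in C_c^\infty$. By density and Fatou's lemma, the inequality $\ge$ holds for all $\eta\in H^1$. This proves (1).

For (2), expand $(\eta,\zeta)$ in a real orthonormal Fourier basis of the circle. A mode of order $n\ge1$, with coefficients $f_1(r),f_2(r)$, contributes to $\cQ$ the amount
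\[
\cQ_1(f_1,f_2)+(n^2-1)\int_0^\infty\frac{f_1^2+\frac12f_2^2}{r^2}\,r\,dr,
\]
where $\cQ_1$ is the form for $n=1$. The equations in \eqref{diffeq} read
\[
(L_1+r^{-2})v_r=v\cos\phi\,\phi_r,\qquad \tfrac12(L_2+r^{-2})\phi_r=v\cos\phi\,v_r .
\]
Write $f_1=\alpha v_r$ and $f_2=\beta\phi_r$. For $f_1,f_2\in C_c^\infty(0,\infty)$, integration by parts gives
\[
\cQ_1(f_1,f_2)=\int_0^\infty\Big(v_r^2\alpha_r^2+\tfrac12\phi_r^2\beta_r^2+v\cos\phi\;v_r\phi_r\,(\alpha-\beta)^2\Big)r\,dr .
\]
In general the coefficients satisfy $\int(f_r^2+f^2+r^{-2}f^2)\,r\,dr<\infty$, and $C_c^\infty(0,\infty)$ is dense for this norm. Since $v_r\phi_r>0$, Fatou's lemma again gives the inequality $\ge$. So $\cQ_1\ge0$, with equality only if $\alpha$ and $\beta$ are the same constant. This proves (2).
\end{proof}

For radial perturbations we use the convexity of the energy.

\begin{lemma}\label{radial}
Let $\eta,\zeta\in H^1$ be real and radial, with $\int v\eta=0$. Write $s=\sin\phi$ as a function of $t$. Then
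\begin{equation}\label{key}
\cQ(\eta,\zeta)\ge\frac{3\mu}2\int_0^\infty\frac{s(t)|s'(t)|}{t}\Big(\int_0^t\zeta\cos\phi\,d\tau\Big)^2dt .
\end{equation}
In particular $\cQ(\eta,\zeta)>0$ unless $\eta=\zeta=0$.
\end{lemma}

\begin{proof}
Assume first that $\eta,\zeta\in C_c^\infty(\R^2)$ and that, in addition, $\int\zeta\cos\phi=0$. We construct a curve through $U$ with velocity $(\eta,\zeta)$ that is a straight segment in the coordinates $(h,k)$.

Smooth radial functions on $\R^2$ are smooth functions of $t\in[0,\infty)$, by \cite{Wh}. Let $(f,w)$ be either of the pairs
\[
(v^2,\,2v\eta),\qquad(\sin\phi,\,\zeta\cos\phi).
\]
By Lemma \ref{sym}, $f'<0$ on $[0,\infty)$, including at $t=0$. Since $w$ has compact support and zero integral, the functions
\[
p(t):=\frac1t\int_0^tw\,d\tau,\qquad \gamma:=\frac{p'}{f'}
\]
are smooth on $[0,\infty)$ and vanish for large $t$. For small $|\eps|$, the map
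\[
\Psi_\eps(t):=\frac t{1+\eps\gamma(t)}
\]
is a diffeomorphism of $[0,\infty)$, equal to the identity for large $t$. Define $f_\eps$ by
\begin{equation}\label{curve}
f_\eps(\Psi_\eps(t))=f(t)+\eps p(t).
\end{equation}
The function $f_\eps(t)$ is smooth in $(\eps,t)$, and equals $f(t)$ outside a fixed bounded interval. It is a profile, because $(f+\eps p)'=(1+\eps\gamma)f'<0$. Moreover
\[
\frac d{dt}\,m_{f_\eps}(\Psi_\eps(t))=-\Psi_\eps(t)\,(f+\eps p)'(t)=-tf'(t)=m_f'(t).
\]
So $m_{f_\eps}\circ\Psi_\eps=m_f$. It follows that $f_\eps$ has the same mass as $f$, and that
\begin{equation}\label{affine}
h_{f_\eps}(m_f(t))=f(t)+\eps p(t).
\end{equation}
Thus $h_{f_\eps}$ is affine in $\eps$. Differentiating \eqref{curve} at $\eps=0$ gives
\[
\partial_\eps f_\eps\big|_{\eps=0}=p+t\gamma f'=(tp)'=w .
\]

Let $\rho_\eps$ and $s_\eps$ be the profiles obtained from the two pairs, and put $U_\eps:=(\sqrt{\rho_\eps},\arcsin s_\eps)$. For small $|\eps|$ this is a smooth curve in $X$, contained in $\mathcal C\cap S_a$. It passes through $U$ with velocity $(\eta,\zeta)$. Since $S'(U)=0$, the second derivative of $S(U_\eps)$ at $\eps=0$ is $2\cQ(\eta,\zeta)$. The charge is constant along the curve, so $S(U_\eps)-P(U_\eps)$ is convex in $\eps$ by Lemma \ref{convex}. Let $p$ now refer to the second pair. Using \eqref{Pform}, \eqref{affine} and \eqref{dict}, we obtain
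\[
2\cQ(\eta,\zeta)\ge\frac{d^2}{d\eps^2}P(U_\eps)\Big|_{\eps=0}=\mu\int_0^\infty g''(s)\,p^2\;t|s'|\,dt .
\]
Since $g''(s)\ge3s$, this gives \eqref{key}.

We now remove the extra assumptions. Radial test functions with $\int v\eta=0$ are dense among the radial $H^1$ functions with this property. Radial test functions with $\int\zeta\cos\phi=0$ are dense in all of $H^1_{rad}$. To see this, take a radial test function $\chi\ge0$ with $\int\chi=1$, and put $\chi_L:=L^{-2}\chi(\cdot/L)$. Then $\int\chi_L\cos\phi\ge\kappa$, while $\|\chi_L\|_{H^1}\to0$ as $L\to\infty$. So the condition can be imposed on any radial test function by subtracting a bounded multiple of $\chi_L$. Under $H^1$ convergence, both $\cQ$ and the inner integral in \eqref{key} converge, the latter for every $t$. Fatou's lemma gives \eqref{key} in general.

Finally, if $\cQ(\eta,\zeta)=0$, then \eqref{key} forces $\zeta=0$. Hence $\langle L_1\eta,\eta\rangle=0$. By Lemma \ref{easy} $\eta\in\R v$, and $\int v\eta=0$ gives $\eta=0$.
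\end{proof}

\begin{proof}[Proof of Proposition \ref{coerc}]
The form $\cQ$ is the sum of its values on the radial and nonradial parts, and $\ell$ only depends on the real radial part. By \eqref{hess} and Lemmas \ref{easy} and \ref{radial},
\begin{equation}\label{pos}
\ell(W)=0\quad\text{and}\quad\langle S''(U)W,W\rangle\le0\qquad\Longrightarrow\qquad W\in Z .
\end{equation}
For $W=(\eta,\zeta)\in X$ write $\langle S''(U)W,W\rangle=A(W)+B(W)$, where
\[
A(W):=\int2|\nabla\eta|^2+2\sigma|\eta|^2+|\nabla\zeta|^2+\mu\zeta^2 .
\]
The form $A$ is equivalent to $\|W\|_X^2$. The form $B$ contains no derivatives, and its coefficients are bounded and vanish at infinity. Hence $B$ is weakly sequentially continuous.

If the Proposition fails, there are $W_n\perp Z$ with $\|W_n\|_X=1$ and
\[
A(W_n)+B(W_n)+n\,\ell(W_n)^2\le1/n .
\]
Along a subsequence $W_n\rightharpoonup W$. Then $W\perp Z$, $\ell(W)=0$ and $A(W)+B(W)\le0$. By \eqref{pos}, $W=0$. Hence $B(W_n)\to0$, and so $A(W_n)\to0$. This contradicts $\|W_n\|_X=1$.
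\end{proof}

\subsection{Uniqueness at Fixed Charge}

\begin{proposition}\label{unique}
Two radial positive solutions with the same charge coincide. Their frequencies are not assumed to be equal.
\end{proposition}

\begin{proof}
Let $U_0=(v_0,\phi_0)$ and $U_1$ be two such solutions, with charge $a$ and $E(U_1)\le E(U_0)$. Let $U_\eps=(u_\eps,\theta_\eps)\in\mathcal C$, $0\le\eps\le1$, be the segment joining them in the coordinates $(h,k)$. By Lemmas \ref{height} and \ref{convex},
\begin{equation}\label{below}
U_\eps\in S_a,\qquad E(U_\eps)\le E(U_0).
\end{equation}

We claim that $U_\eps\to U_0$ in $X$ as $\eps\to0$. The convergence holds pointwise by Lemma \ref{height}. By convexity,
\begin{equation}\label{limsup}
\limsup_{\eps\to0}F(U_\eps)\le F(U_0)\qquad\text{for }F=D_1,\ D_2,\ P .
\end{equation}
Recall that $f_n\to f$ in $L^2$ whenever $f_n\to f$ pointwise and $\limsup\|f_n\|_2\le\|f\|_2$. This applies to $u_\eps$. It also applies to $\sin(\theta_\eps/2)$, because $P=2\mu\|\sin(\theta/2)\|_2^2$. Since $\arcsin$ is Lipschitz on $[0,1/\sqrt2]$, we get $u_\eps\to v_0$ and $\theta_\eps\to\phi_0$ in $L^2$. The gradients are bounded, so they converge weakly in $L^2$. By \eqref{limsup} they converge strongly, and the claim is proved.

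Now apply Proposition \ref{lyap} at $U_0$. Together with \eqref{below}, it gives $U_\eps\in\cO(U_0)$ for small $\eps>0$. Both $u_\eps$ and $v_0$ are positive and have their only maximum at the origin, so $U_\eps=U_0$. The coordinates of $U_\eps$ are affine in $\eps$. Hence they are constant, and $U_1=U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ground}, ground states exist exactly when $a>a_0$. By Lemmas \ref{ground} and \ref{sym}, each of them lies in the orbit of a radial positive solution of charge $a$. This solution is unique by Proposition \ref{unique}, and it satisfies \eqref{lip} by Proposition \ref{stab}.
\end{proof}

\section{Uniqueness for any $0<\sigma<1$}\label{secuni}

We have shown that for each $a>a_0$ there is exactly one radial positive solution $U^a$ of charge $a$, and that it is a ground state. By Lemmas \ref{ident} and \ref{sym}, every positive solution is a translate of some $U^a$. Let $\sigma(a)\in(0,1)$ be the frequency of $U^a$. To prove Theorem \ref{class} we show that $a\mapsto\sigma(a)$ is a diffeomorphism of $(a_0,\infty)$ onto $(0,1)$.

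\begin{lemma}\label{slope}
Let $(v,\phi)=U^a$. Then $\cQ$ takes negative values, and $\cL:(H^2_{rad})^2\to(L^2_{rad})^2$ is an isomorphism. The solution of $\cL W=-(v,0)$ satisfies $\ell(W)>0$.
\end{lemma}

\begin{proof}
Since $L_1v=0$, we have $\cQ(v,\eps v)=-2\eps\int v^3\cos\phi+O(\eps^2)$. This is negative for small $\eps>0$.

Let $W\ne0$ be radial, with $\cL W=-c\,(v,0)$ for some $c\in\R$. Then $\cQ(W)=-c\,\ell(W)$. If $\ell(W)=0$, then $\cQ(W)=0$, against Lemma \ref{radial}. Hence $(H^1_{rad})^2=\R W\oplus\ker\ell$, and by the equation for $W$ this decomposition is $\cQ$-orthogonal. The form $\cQ$ is nonnegative on $\ker\ell$ but not on the whole space. Therefore $\cQ(W)<0$, that is, $c\,\ell(W)>0$.

In particular $c\neq0$, so $\cL$ is injective. It is a compact perturbation of the isomorphism $\operatorname{diag}(-\Delta+\sigma,\frac12(-\Delta+\mu))$, so it is an isomorphism. The last claim is the case $c=1$.
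\end{proof}

\begin{lemma}\label{branch}
The maps $a\mapsto\sigma(a)$ and $a\mapsto U^a\in H^2\times H^2$ are real analytic on $(a_0,\infty)$, and $\sigma'(a)>0$.
\end{lemma}

\begin{proof}
Since $H^2$ is a Banach algebra, the map
\[
\mathcal F(\omega,w,\psi):=\Big(-\Delta w+\omega w-w\sin\psi,\ \tfrac12\big(-\Delta\psi+\mu\sin\psi-w^2\cos\psi\big)\Big)
\]
is real analytic from $\R\times(H^2_{rad})^2$ to $(L^2_{rad})^2$. Fix $a>a_0$ and write $U^a=(v,\phi)$. The derivative of $\mathcal F$ in $(w,\psi)$ at $(\sigma(a),U^a)$ is $\cL$. The implicit function theorem gives an analytic curve of solutions $(w_\omega,\psi_\omega)$ through $U^a$, for $\omega$ near $\sigma(a)$.

These solutions are positive. Indeed, they are uniformly close to $U^a$, so $|\psi_\omega|<\pi/2$. Then \eqref{eqphi} excludes a negative minimum of $\psi_\omega$. There is also a fixed ball such that $w_\omega>0$ inside it and $\sin\psi_\omega<\omega$ outside it. Then \eqref{eqv} excludes a negative minimum of $w_\omega$.

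The derivative $W$ of the curve at $\omega=\sigma(a)$ solves $\cL W=-(v,0)$. By Lemma \ref{slope},
\[
\frac d{d\omega}\|w_\omega\|_2^2\Big|_{\omega=\sigma(a)}=2\ell(W)>0 .
\]
So $\omega\mapsto\|w_\omega\|_2^2$ has an analytic local inverse with positive derivative. By Proposition \ref{unique}, this inverse is $b\mapsto\sigma(b)$, and $U^b=(w_{\sigma(b)},\psi_{\sigma(b)})$ for $b$ near $a$.
\end{proof}

\begin{lemma}\label{ends}
We have $\sigma(a)\to0$ as $a\to a_0$, and $\sigma(a)\to1$ as $a\to\infty$.
\end{lemma}

\begin{proof}
We use \eqref{id} for $(v,\phi)=U^a$. Let $a\to a_0$. Since $\mu\int(1-\cos\phi)=T\le a$, the norms $\|v\|_{H^1}$ and $\|\phi\|_2$ stay bounded. Moreover $\|\nabla\phi\|_2^2\le2a(\sqrt{a/a_0}-1)\to0$. By \eqref{GN}, $\|\phi\|_4\to0$. Hence
\[
\sigma(a)\,a\le I\le\|v\|_{8/3}^2\|\phi\|_4\to0 .
\]

For the second limit, note that $\sigma(a)\,a=I-T\ge-E(U^a)=-J_a$. Take $w\in C_c^\infty$ with $\|w\|_2=1$, and $\theta\in C_c^\infty$ equal to $\pi/2$ on the support of $w$. Then
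\[
J_a\le E(\sqrt a\,w,\theta)=a\big(\|\nabla w\|_2^2-1\big)+E(0,\theta).
\]
So $\liminf_{a\to\infty}\sigma(a)\ge1-\|\nabla w\|_2^2$, and $\|\nabla w\|_2$ can be made arbitrarily small by a dilation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemmas \ref{branch} and \ref{ends}, $a\mapsto\sigma(a)$ is an increasing analytic diffeomorphism of $(a_0,\infty)$ onto $(0,1)$. Let $N$ be its inverse, and put $(v_\sigma,\phi_\sigma):=U^{N(\sigma)}$. The positive solutions are exactly the translates of the $U^a$. This gives the classification and statements (1) and (2).

By \eqref{pos}, $S''$ is nonnegative on the hyperplane $\ker\ell$. By Lemma \ref{slope} it takes negative values, so its Morse index is one. Its kernel splits into real radial, real nonradial and imaginary parts. The first is trivial by Lemma \ref{slope}, and the other two span $Z$ by Lemma \ref{easy}. This proves (3).
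\end{proof}

\begin{remark}
We can now identify the set $\mathcal M^\sigma$ of \cite{Mor}. Let $(w,\psi)\in X$ be any solution of \eqref{eqv}--\eqref{eqphi} with $w\not\equiv0$ and $\sigma\in(0,1)$. By \eqref{eqv}, $S(cw,\psi)$ does not depend on $c>0$. Choosing $c$ with $\|cw\|_2^2=N(\sigma)$, we find $S(w,\psi)\ge S(v_\sigma,\phi_\sigma)$. If equality holds, then $(cw,\psi)\in\cO(v_\sigma,\phi_\sigma)$ by Theorem \ref{main}, and \eqref{eqphi} forces $c=1$. If instead $w\equiv0$, the Pohozaev identity gives $\psi\equiv0$, whereas $S(v_\sigma,\phi_\sigma)=E(0,\phi_\sigma)>0$. So the nontrivial solutions of least action form the single orbit $\cO(v_\sigma,\phi_\sigma)$, and $\mathcal M^\sigma$ is one point up to a constant phase.
\end{remark}

\section{Growth rate of the charge}\label{secrate}

For large $a$ the angle saturates on a large disc, and the energy is governed by the first Dirichlet eigenvalue of that disc. For a disc of area $A$ this eigenvalue is $\pi j_0^2/A$.

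\begin{proof}[Proof of Proposition \ref{rate}]
In the normalized variables we must show that $(1-\sigma(a))\sqrt a\to j_0\sqrt{\pi\mu}$ as $a\to\infty$. Put
\[
e(a):=J_a+a=\min_{S_a}\int|\nabla u|^2+\tfrac12|\nabla\theta|^2+|u|^2(1-\sin\theta)+\mu(1-\cos\theta).
\]
We first prove that
\begin{equation}\label{easym}
e(a)/\sqrt a\to2j_0\sqrt{\pi\mu}.
\end{equation}

For the upper bound, take a disc of area $A=j_0\sqrt{\pi a/\mu}$. Let $u$ be its first Dirichlet eigenfunction, with charge $a$. Let $\theta$ equal $\pi/2$ on the disc and decrease linearly to $0$ across an annulus of width one. Then
\[
e(a)\le\frac{\pi j_0^2a}A+\mu A+O(\sqrt A)=2j_0\sqrt{\pi\mu a}+O(a^{1/4}).
\]

For the lower bound, let $(v,\phi)=U^a$. By the Cauchy--Schwarz inequality,
\[
v^2(1-\sin\phi)+\mu(1-\cos\phi)\ge G(v^2),\qquad G(\rho):=\rho+\mu-\sqrt{\rho^2+\mu^2}.
\]
The function $G$ is concave and increases from $G(0)=0$ to $\mu$. Fix $L>0$. By concavity and the upper bound,
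\[
\int\min\{v,L\}^2\le\frac{L^2}{G(L^2)}\int G(v^2)=O(\sqrt a).
\]
Hence $\|(v-L)^+\|_2^2=a(1-o(1))$. The set $\{v>L\}$ is a disc, and we call its area $A$. Then
\[
e(a)\ge\frac{\pi j_0^2}A\,a(1-o(1))+G(L^2)A\ge2j_0\sqrt{\pi G(L^2)\,a}\;(1-o(1)).
\]
Letting $a\to\infty$ and then $L\to\infty$ proves \eqref{easym}.

Differentiating $J_a=E(U^a)$ and using $S'(U^a)=0$, we get $e'(a)=1-\sigma(a)$. This derivative is decreasing. So for every $c>1$ and large $a$,
\[
\frac{e(ca)-e(a)}{(c-1)a}\le1-\sigma(a)\le\frac{e(a)-e(a/c)}{(1-1/c)a}.
\]
Multiply by $\sqrt a$, let $a\to\infty$ using \eqref{easym}, and then let $c\to1$. Both bounds tend to $j_0\sqrt{\pi\mu}$. In the original variables the charge is multiplied by $\lambda/4$, and $\lambda\mu=q$. This gives the stated limit.
\end{proof}

\end{document}
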